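\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The enumeration of Bethe vacua for $\mathcal{N}=4$ super Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

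\begin{abstract}
\noindent The superconformal index of $\mathcal{N}=4$ super Yang--Mills theory with gauge group $SU(N)$ is governed by Bethe ansatz equations for $N$ points on an elliptic curve. Arabi Ardehali, Hong and Liu conjectured, in a form later sharpened by Benini and Rizi, that the branches of solutions correspond to the vacua of the $\mathcal{N}=1^*$ theory. We prove this for every $N$. For generic parameters, the number of branches of dimension $g-1$ is MacMahon's generalized divisor sum $M_g(N)$, and each branch is parametrized by an open subset of an abelian variety. We also show that every isolated solution is a Hong--Liu solution, provided that no chemical potential is a torsion point of order at most $N$. The proof replaces the solutions by finitely many curves in a threefold and reduces the count of these curves to an enumeration of partitions.
\end{abstract}

\tableofcontents

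\section{Introduction}

\subsection{Background}

The superconformal index of four-dimensional $\mathcal{N}=4$ super Yang--Mills theory counts, with signs, its supersymmetric states on the three-sphere. For the gauge group $SU(N)$, it has been expressed as a sum over the solutions of a system of Bethe ansatz equations for $N$ points on an elliptic curve~\cite{CKW,BM1}. Benini and Milan used this expression to recover the entropy of supersymmetric black holes in $\mathrm{AdS}_5$~\cite{BM2}. To use the formula in full, one needs to know all of the solutions.

Hong and Liu~\cite{HL} found one solution for each subgroup of order $N$ of the elliptic curve. Arabi Ardehali, Hong and Liu~\cite{AHL} discovered that continuous families also occur, and proposed that the solutions reflect the vacua of the massive deformation known as the $\mathcal{N}=1^*$ theory. Benini and Rizi~\cite{BR} observed that only the solutions of a \emph{reduced} system contribute to the index. They sharpened the proposal to the conjecture that the branches of solutions of this system are in one-to-one correspondence with the $\mathcal{N}=1^*$ vacua. The dimension of a branch should be the number of massless photons in the vacuum.

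The standard count of these vacua is as follows~\cite{DW}. A classical vacuum is a partition of $N$, say with distinct parts $n_1<\cdots<n_g$ of multiplicities $m_1,\ldots,m_g$. The unbroken gauge algebra is $\mathfrak{u}(1)^{g-1}\oplus\bigoplus_i\mathfrak{su}(m_i)$, and the factor $\mathfrak{su}(m_i)$ has $m_i$ quantum vacua. So the number of vacua with $g-1$ photons is MacMahon's generalized divisor sum~\cite{MacMahon}
\begin{equation}\label{macmahon}
M_g(N)=\sum_{\substack{0<n_1<\cdots<n_g,\ m_i\geq1\\ m_1n_1+\cdots+m_gn_g=N}} m_1m_2\cdots m_g .
\end{equation}

The conjecture was tested for $N=2,3$ in~\cite{BR}; see also~\cite{GHLP}, and see~\cite{AGMZ} for a recent statement. Fazzi and Krawczyk~\cite{FK} relate the equations to the elliptic Calogero--Moser system. Algebraic methods for solving them are developed in~\cite{Poly,Geom}, and the second of these papers studies the cases $N\leq5$. For general $N$, we know of no earlier proof of the count, or of the assertion that the Hong--Liu solutions are the only isolated ones.

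A related count appears in the treatment of the periodic exclusion process by Brattain, Do and Saenz~\cite{BDS}, which builds on work of Langlands and Saint-Aubin~\cite{LSA}. They regard the solutions of the Bethe ansatz equations as a finite branched cover of the parameter space. After compactifying and discarding inadmissible points, they find the degree of the cover by a combinatorial enumeration, and they reach special parameters by taking limits. We also count the points of a finite cover and, following them, take limits to special parameters in Section 5. Since our solutions are not isolated, the points of our cover are spectral curves. We find its degree by degenerating the elliptic curve, in place of the Lefschetz theorem. The equations and terminology in the following statements are given in Section~\ref{sec:equations}.

\begin{maintheorem}\label{main}
Let $N\geq2$. For generic parameters $(\tau,\Delta_1,\Delta_2)$ and every $g\geq1$, the reduced Bethe ansatz equations have exactly $M_g(N)$ branches of dimension $g-1$. The branches are pairwise disjoint. Each is the image of a Zariski open subset of an abelian variety under a bijective morphism.
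\end{maintheorem}

Here \emph{generic} refers to a non-empty Zariski open subset, depending on $N$, of the space of elliptic curves with two chosen points. In particular, there is a branch of dimension $d$ exactly when $N\geq(d+1)(d+2)/2$, as predicted in~\cite{AHL}. The first few counts are as follows.
\[
\begin{array}{c|cccccc}
N&2&3&4&5&6&7\\\hline
\text{points}&3&4&7&6&12&8\\
\text{curves}&0&1&3&9&15&30\\
\text{surfaces}&0&0&0&0&1&3
\end{array}
\]
For isolated solutions, genericity can be replaced by the explicit condition
\begin{equation}\label{H}
k\Delta_a\notin\Z+\tau\Z\qquad\text{for } 1\leq k\leq N \text{ and } a=1,2,3,
\end{equation}
where $\Delta_3=-\Delta_1-\Delta_2$. We assume~\eqref{H} throughout.

\begin{maintheorem}\label{isolated}
For all parameters satisfying~\eqref{H}, every isolated solution of the reduced Bethe ansatz equations is a Hong--Liu solution.
\end{maintheorem}

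The idea of attaching a curve to equations of this shape comes from classical integrable systems. Such equations describe the discrete-time Ruijsenaars--Schneider model~\cite{NRK,KLWZ} and appear in Krichever's trisecant characterization of Jacobians~\cite{Krichever}. Our curves are difference analogues of the tangential covers of Treibich and Verdier~\cite{TV}, and we use the spectral correspondence in the manner of~\cite{BNR}. The main new step is to count the curves.

\subsection{The index and the Bethe ansatz}\label{sec:equations}

Let $E=\C/(\Z+\tau\Z)$ with $\operatorname{Im}\tau>0$, and let the chemical potentials satisfy $\Delta_1+\Delta_2+\Delta_3=0$. In terms of the odd Jacobi theta function, set
\[
R(u)=\prod_{a=1}^3\frac{\theta_1(u+\Delta_a;\tau)}{\theta_1(u-\Delta_a;\tau)} .
\]
This is an elliptic function of degree three. It satisfies $R(-u)=R(u)^{-1}$ and $R(0)=-1$, and it equals $1$ at the three half-periods.

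The Bethe ansatz equations require $\prod_{j\neq i}R(u_i-u_j)$ to be independent of $i$, its value being a Lagrange multiplier. The \emph{reduced Bethe ansatz equations} of~\cite{BR} fix this value:
\begin{equation}\label{BAE}
\prod_{j\neq i}R(u_i-u_j)=1\qquad\text{for } i=1,2,\ldots,N .
\end{equation}
We do not consider the other values of the multiplier, nor do we evaluate the contributions of the solutions to the index.

A configuration $\{u_1,\ldots,u_N\}\in\Sym^NE$ is \emph{admissible} if $u_i-u_j\notin\{0,\pm\Delta_1,\pm\Delta_2,\pm\Delta_3\}$ in $E$ whenever $i\neq j$. This removes the configurations fixed by a Weyl reflection and those for which a factor in~\eqref{BAE} is zero or infinite. Let $\Sigma\subseteq\Sym^NE$ be the variety of admissible solutions.

The curve $E$ acts on $\Sigma$ by translation. Passing to $\Sigma/E$ amounts to imposing the $SU(N)$ constraint $\sum u_j=0$ and identifying solutions that differ by a common $N$-torsion shift. A \emph{branch} is an irreducible component of $\Sigma/E$, and a solution is \emph{isolated} if it is an isolated point of $\Sigma/E$. The \emph{Hong--Liu solutions} are the cosets of the subgroups of order $N$ in $E$. They satisfy~\eqref{BAE} by the properties of $R$ listed above, and are admissible by~\eqref{H}.

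The paper is organized as follows.
\begin{itemize}
\item In Section 2, we solve the cases $N=2$ and $N=3$ by hand and state the classical results that we use.
\item In Section 3, we identify solutions with rank one sheaves on finitely many curves in a $\PP^2$-bundle over $E$.
\item In Section 4, we count these curves as $\operatorname{Im}\tau\to\infty$ and prove Theorem~\ref{main}.
\item In Section 5, we turn to non-generic parameters and prove Theorem~\ref{isolated}.
\item In Appendix A, we carry out the local analysis of the degenerating curves.
\end{itemize}

\section{The cases of two and three points}

\subsection{Naive approach}

For $N=2$, the only equation is $R(u_1-u_2)=1$. Since $R$ has degree three, its solutions are the three half-periods. This agrees with $M_1(2)=3$.

For $N=3$, put $v_1=u_2-u_3$, $v_2=u_3-u_1$ and $v_3=u_1-u_2$. The equations become
\[
R(v_1)=R(v_2)=R(v_3),\qquad v_1+v_2+v_3=0 .
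\]
By Abel's theorem, the three points of every fibre of $R$ sum to zero. So every ordered fibre satisfies these equations, which gives a one-dimensional family. Conversely, if two of the $v_a$ differ, then the remaining one is the third point of their fibre. If all three agree, then $3v_1=0$ and we have one of the four Hong--Liu solutions. This agrees with $M_2(3)=1$ and $M_1(3)=4$.

\subsection{Algebro-geometric perspective}

For $N=3$, the curves $R(v_1)=R(v_2)$ and $R(v_2)=R(v_3)$ in $E\times E$ share a component. Their intersection number therefore does not count branches, and we need another finite set to count.

The Hong--Liu solutions suggest one. A subgroup of order $N$ in $\Pic^0E\cong E$ is the kernel of $\pi^*$ for an unramified cover $\pi:\Gamma\to E$ of degree $N$. Its cosets are the sets of summands of the bundles $\pi_*M$, where $M$ is a line bundle of degree zero on $\Gamma$. We will see that every solution arises in a similar way from a cover of some genus $g$. Varying the line bundle gives a $g$-dimensional family, in which one direction is translation.

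The partitions appear when $\operatorname{Im}\tau$ is large. For $N=2$, the solution $u_1-u_2=\frac12$ has two points on one horizontal circle of the torus. The solutions $u_1-u_2=\frac\tau2$ and $\frac{1+\tau}2$ have two circles with one point each. In general, a branch belonging to a given partition will contain solutions with $m_i$ circles of $n_i$ points for each $i$.

\subsection{Geometric tools}

Put $q=e^{2\pi\ii\tau}$ and write $E=\C^*/q^{\Z}$. For $\xi\in\C^*$, let $\LL_\xi$ be the line bundle whose sections satisfy $h(qz)=\xi h(z)$. The map $\xi\mapsto\LL_\xi$ identifies $E$ with $\Pic^0E$, and each $\LL_\xi$ is invariant under translation.

\begin{theorem}[\cite{Atiyah,Tu}]\label{atiyah}
A stable bundle of rank $N$ and degree $-1$ on $E$ is determined up to isomorphism by its determinant. A semistable bundle of rank $N$ and degree $0$ has Jordan--H\"older factors $\LL_{x_1},\ldots,\LL_{x_N}$, and is their direct sum if they are distinct. In a family of such bundles, $\{x_1,\ldots,x_N\}$ defines a morphism to $\Sym^NE$.
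\end{theorem}

Next, let $\Gamma_0$ be obtained from $\PP^1$, with marked points $p_1=0$, $p_2=1$ and $p_3=\infty$, by identifying $g$ disjoint pairs of further points $r_i^+,r_i^-$. This stable curve has no automorphisms. A neighborhood of it in $\overline{\mathcal M}_{g,3}$ has coordinates $r_i^\pm,\varepsilon_i$, where $\varepsilon_i$ is the parameter that opens the $i$th node into an annulus. We call the complement of these annuli the \emph{body} of the curve.

Let $\mathsf a_i$ be a positively oriented circle around $r_i^+$. Let $\mathsf b_i$ run through the body from $r_i^-$ to $r_i^+$ and return through the annulus. Normalize the holomorphic differentials by $\oint_{\mathsf a_i}\omega_j=2\pi\ii\,\delta_{ij}$, and set
\[
T_{ij}=\exp\oint_{\mathsf b_i}\omega_j,\qquad U_{ai}=\exp\int_{p_3}^{p_a}\omega_i\quad(a=1,2),
\]
where the last path lies in the body. We use the following facts from~\cite[Chapters I and III]{Fay} and~\cite[Chapter IIIb]{Mumford}.

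\begin{theorem}\label{fay}
\begin{enumerate}
\item[(a)] The functions $U_{ai}$, $T_{ii}/\varepsilon_i$ and $T_{ij}$ for $i\neq j$ are holomorphic and non-zero near $\Gamma_0$. At $\varepsilon=0$, we have $U_{1i}=r_i^+/r_i^-$ and $U_{2i}=(r_i^+-1)/(r_i^--1)$.
\item[(b)] On a smooth curve of the family, let $\eta_a$ be the differential of the third kind with residues $1$ at $p_a$ and $-1$ at $p_3$, and with zero $\mathsf a$-periods. Then $\exp\oint_{\mathsf b_i}\eta_a=U_{ai}$.
\item[(c)] (Riemann's theorem.) On a smooth curve of the family, let $L_Z$ be the flat line bundle with multipliers $1$ along $\mathsf a_i$ and $Z_i$ along $\mathsf b_i$. For every $c\in(\C^*)^g$, there is a line bundle $M$ of degree $g-1$ such that $H^0(M\otimes L_Z^{-1})\neq0$ if and only if $\vartheta(c_1Z_1,\ldots,c_gZ_g)=0$, where
\[
\vartheta(Z)=\sum_{l\in\Z^g}\ \prod_iT_{ii}^{\,l_i(l_i-1)/2}Z_i^{\,l_i}\prod_{i<j}T_{ij}^{\,l_il_j}.
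\]
\end{enumerate}
\end{theorem}

\section{The geometric set-up}

\subsection{Theta functions}

Put $x_j=e^{2\pi\ii u_j}$. Choose $t_1,t_2,t_3$ with $t_1t_2t_3=1$ such that $t_2/t_3$, $t_3/t_1$ and $t_1/t_2$ equal $e^{2\pi\ii\Delta_a}$ for $a=1,2,3$ respectively. Let
\[
\theta(X)=\prod_{k\geq0}(1-q^kX)(1-q^{k+1}/X),\qquad Q(X)=\prod_{j=1}^N\theta(X/x_j),\qquad \kappa=\prod_{j=1}^Nx_j .
\]
Admissibility says that the $3N$ points $x_jt_a$ are distinct in $E$, or equivalently that the points $x_j/t_a$ are distinct. In that case, the numbers $Q'(x_j)$ and $Q_j^{ab}=Q(x_jt_a/t_b)$ for $a\neq b$ are non-zero. Since $R(0)=-1$, equations~\eqref{BAE} become
\begin{equation}\label{BAE2}
Q_j^{12}Q_j^{23}Q_j^{31}=-Q_j^{21}Q_j^{32}Q_j^{13}\qquad\text{for } j=1,2,\ldots,N .
\end{equation}

For $z\in\C^*$, let $\Theta_z$ be the $N$-dimensional space of holomorphic functions on $\C^*$ satisfying $f(qX)=z(-X)^{-N}f(X)$. Its elements are the constant multiples of the products $\prod_{j=1}^N\theta(X/\xi_j)$ with $\prod\xi_j=z$. Multiplication by $X$ identifies $\Theta_z$ with $\Theta_{qz}$, so these spaces form a vector bundle $\VV$ on $E$. Evaluation at $X=\xi$ is a map $\mathrm{ev}_\xi:\VV\to\LL_\xi$.

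\begin{lemma}\label{bundle}
\begin{enumerate}
\item[(a)] The bundle $\VV$ has degree $-1$. If $\xi_1,\ldots,\xi_N$ are distinct in $E$, then the evaluation map $\VV\to\bigoplus\LL_{\xi_j}$ is invertible except at the point $z=\prod\xi_j$.
\item[(b)] Suppose that a bundle of rank $N$ and degree $-1$ is a subsheaf of two direct sums of degree zero line bundles with no summand in common. Then it is isomorphic to the pullback of $\VV$ under $z\mapsto cz$ for some $c$, and also to the pullback under $z\mapsto c'/z$ for some $c'$.
\item[(c)] The space $\Hom(\VV,\LL_\xi)$ is spanned by $\mathrm{ev}_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Laurent coefficients of $f\in\Theta_z$ satisfy $q^nf_n=(-1)^Nzf_{n+N}$. In the coordinates $f_0,\ldots,f_{N-1}$, multiplication by $X$ therefore has determinant $-qz$, so the degree is $-1$. The rest of (a) follows from the product formula for elements of $\Theta_z$.

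A non-zero subsheaf of non-negative degree in a sum of degree zero line bundles is isomorphic to a sum of some of them. So in (b), every non-zero subsheaf has degree at most $-1$, and the bundle is stable. By (a), this also applies to $\VV$. The determinants of either family of pullbacks of $\VV$ exhaust $\Pic^{-1}E$, and (b) follows from Theorem~\ref{atiyah}.

Finally, stability gives $\Hom(\LL_\xi,\VV)=0$. Hence $\dim\Hom(\VV,\LL_\xi)=1$ by Serre duality and the Riemann--Roch theorem.
\end{proof}

\subsection{Spectral curves}

Define $\phi:\PP^2\to\PP^2$ by $\phi(w)=(w_1/t_1:w_2/t_2:w_3/t_3)$. Let $Y$ be the quotient of $\C^*\times\PP^2$ by the deck transformation
\[
(z,w)\mapsto(qz,\phi w),
\]
and let $\pi:Y\to E$ be the projection. Then $Y$ is a projective threefold. Lifting $\phi$ to $\C^3$ by the same formula defines a line bundle $\OO(1)$ on $Y$, and $w_a$ is a section of $\OO(1)\otimes\pi^*\LL_{1/t_a}$.

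We call the three coordinate points of $\PP^2$ the \emph{vertices}. Each of them defines a section of $\pi$. Let $G$ be the group of automorphisms of $Y$ induced by rescaling $z,w_1,w_2,w_3$. It preserves $\OO(1)$.

\begin{definition}
A \emph{spectral curve} is an integral curve $\Gamma\subseteq Y$ of degree $N$ over $E$, on which $\OO(1)$ has degree one and no $w_a$ vanishes identically.
\end{definition}

\begin{lemma}\label{degree}
Let $\Gamma\subseteq Y$ be an integral curve of degree $d\leq N$ over $E$. Then $\OO(1)$ has positive degree on $\Gamma$, unless $\Gamma$ is a vertex section, where it has degree zero. Suppose that this degree is one, that $d\geq1$, and that no $w_a$ vanishes identically on $\Gamma$. Then each $w_a$ vanishes at a single smooth point $p_a\in\Gamma$, and
\begin{equation}\label{marked}
\pi(p_a)/\pi(p_b)=(t_b/t_a)^d\quad\text{in } E .
\end{equation}
\end{lemma}

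\begin{proof}
The first claim is clear for curves in fibres, so let $d\geq1$. The $w_a$ have no common zero, so the degree is non-negative. If $w_a$ and $w_b$ are not identically zero, the norm of $w_a/w_b$ is a meromorphic section of $\LL_{(t_b/t_a)^d}$.

In degree zero, this section has no zeros or poles, which contradicts~\eqref{H} when $a\neq b$. So two of the coordinates vanish identically. In degree one, each $w_a$ cuts out a Cartier divisor of length one, which is a smooth point. The norm then has divisor $\pi(p_a)-\pi(p_b)$, and~\eqref{marked} follows.
\end{proof}

By~\eqref{H} and~\eqref{marked}, the points $p_1,p_2,p_3$ of a spectral curve lie in different fibres. In particular, none of them is a vertex. There is therefore a unique element of $G$ that moves the curve so that
\begin{equation}\label{normal}
p_1=\big(t_1^{-N},(0:1:-1)\big),\qquad p_2=\big(t_2^{-N},(1:0:-1)\big).
\end{equation}
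A spectral curve satisfying~\eqref{normal} is called \emph{normalized}.

\begin{lemma}\label{finite}
There are only finitely many normalized spectral curves.
\end{lemma}

\begin{proof}
Consider the Chow variety of effective $1$-cycles on $Y$ that have degree $N$ over $E$, have degree one with respect to $\OO(1)$, and contain the two points~\eqref{normal}. It is projective.

By Lemma~\ref{degree}, such a cycle consists of vertex sections and one further component of multiplicity one. This component contains both points, so it lies in no fibre and in no divisor $w_a=0$. If it has degree $d$ over $E$, then~\eqref{marked} gives $(t_2/t_1)^d=(t_2/t_1)^N$ in $E$, so $d=N$ by~\eqref{H}. Thus, the points of this Chow variety are exactly the normalized spectral curves.

For $z\neq\pi(p_1)$, the fibre of such a curve lies in the chart $w_1\neq0$. Taking this fibre maps a projective variety to the affine variety $\Sym^N\C^2$, so the map is constant on each component. These fibres determine the curve, so each component is a point.
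\end{proof}

\subsection{Solutions as sheaves}

Fix an admissible configuration, with representatives $x_j\in\C^*$, and put $\WW=\bigoplus_j\LL_{x_j}$. Let $\VV'$ be the bundle whose fibre at $z$ is the dual of $\Theta_{\kappa^2/z}$. Given non-zero constants $\beta_{aj}$ and $\gamma_{aj}$, define
\begin{align*}
B_a&:\VV\to\WW\otimes\LL_{1/t_a}, & (B_af)_j&=\beta_{aj}\,f(x_j/t_a),\\
C_a&:\WW\to\VV'\otimes\LL_{1/t_a}, & \langle C_av,f^*\rangle&=\sum_j\gamma_{aj}\,v_j\,f^*(x_jt_a).
\end{align*}
By Lemma~\ref{bundle}(a), both maps are invertible except at $z=\kappa t_a^{-N}$.

\begin{lemma}\label{commute}
We have $C_aB_b=C_bB_a$ for all $a,b$ if and only if there are constants $c_{ab}=-c_{ba}$ such that
\begin{equation}\label{hexagon}
\gamma_{aj}\,\beta_{bj}\,x_jQ'(x_j)\,Q_j^{ab}=c_{ab}\qquad\text{for all } j \text{ and all } a\neq b .
\end{equation}
\end{lemma}

\begin{proof}
Let $\{a,b,c\}=\{1,2,3\}$. For $f\in\Theta_z$ and $f^*\in\Theta_{\kappa^2/z}$, put $S(X)=f(Xt_c)f^*(X)$. Then
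\[
\langle(C_aB_b-C_bB_a)f,f^*\rangle=\sum_j\gamma_{aj}\beta_{bj}S(x_jt_a)-\sum_j\gamma_{bj}\beta_{aj}S(x_jt_b).
\]
The function $S$ has the same quasi-periodicity as $Q(X/t_a)Q(X/t_b)$. The holomorphic functions with this quasi-periodicity form a space of dimension $2N$. Each of them is a product of $2N$ theta factors, and so occurs as $S$ for some $z$, $f$ and $f^*$.

On this space, evaluation at the $2N$ points $x_jt_a,x_jt_b$ has a one-dimensional kernel. Hence the values satisfy exactly one linear relation, up to scale. The residue theorem on $E$, applied to $S(X)\,dX/\big(XQ(X/t_a)Q(X/t_b)\big)$, shows that this relation is
\[
\sum_j\frac{S(x_jt_a)}{x_jQ'(x_j)Q_j^{ab}}+\sum_j\frac{S(x_jt_b)}{x_jQ'(x_j)Q_j^{ba}}=0 .
\]
Comparing the two displays proves the lemma.
\end{proof}

Fix $j$ and non-zero constants $c_{ab}=-c_{ba}$. The six equations~\eqref{hexagon} link the six unknowns $\beta_{aj},\gamma_{aj}$ in a cycle. Since $c_{12}c_{23}c_{31}=-c_{21}c_{32}c_{13}$, they are solvable if and only if the $j$th Bethe ansatz equation~\eqref{BAE2} holds. The solution is then unique up to $(\beta_{aj},\gamma_{aj})\mapsto(s\beta_{aj},s^{-1}\gamma_{aj})$.

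\begin{definition}
An \emph{admissible sheaf} is a torsion-free sheaf $\FF$ of rank one on a spectral curve such that $\pi_*\FF(1)\cong\bigoplus_j\LL_{x_j}$ for some admissible configuration $x=x(\FF)$.
\end{definition}

An admissible sheaf has Euler characteristic $-1$. Among sheaves with this Euler characteristic, admissibility is an open condition and $x(\FF)$ is a morphism in families. This follows from Theorem~\ref{atiyah} and the openness of semistability. The action of $G$ does not change $x(\FF)$, while tensoring with $\pi^*\LL_\xi$ translates it by $\xi$.

\begin{proposition}\label{bijection}
The map $\FF\mapsto x(\FF)$ is a bijection from the isomorphism classes of admissible sheaves on normalized spectral curves to $\Sigma$. The subset $\Sigma_\Gamma\subseteq\Sigma$ arising from a given curve $\Gamma$ is open and closed.
\end{proposition}

\begin{proof}
\emph{From a solution to a sheaf.} Given $x\in\Sigma$, solve~\eqref{hexagon} with $c_{12}=c_{23}=c_{31}=1$. Over $E_a=E\setminus\{\kappa t_a^{-N}\}$, Lemma~\ref{commute} gives
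\[
B_bB_a^{-1}B_c=C_a^{-1}C_bB_c=C_a^{-1}C_cB_b=B_cB_a^{-1}B_b .
\]
So the operators $B_a^{-1}B_b$ commute. Letting $w_b/w_a$ act by $B_a^{-1}B_b$ turns $\VV|_{E_a}$ into a sheaf on $\pi^{-1}(E_a)$, whose support lies in the chart $w_a\neq0$ and is finite over $E_a$.

The sets $E_a$ cover $E$, and these sheaves agree on overlaps because $B_b^{-1}B_c=(B_a^{-1}B_b)^{-1}(B_a^{-1}B_c)$. We obtain a coherent sheaf $\FF_x$ on $Y$ with $\pi_*\FF_x=\VV$. The maps $B_a\circ w_a^{-1}$ also agree on overlaps. They define an isomorphism $\pi_*\FF_x(1)\cong\WW$ under which multiplication by $w_a$ is $B_a$.

Since $\VV$ is locally free, $\FF_x$ is pure of dimension one and its support cycle has degree $N$ over $E$. No component lies in $w_a=0$, because $B_a$ is generically invertible. The degree of $\OO(1)$ on the support cycle is $\chi(\WW)-\chi(\VV)=1$. By Lemma~\ref{degree}, there is only one component, and it has multiplicity one. Thus, $\FF_x$ is an admissible sheaf with $x(\FF_x)=x$. We move it by $G$ to normalize its support.

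\emph{From a sheaf to a solution.} Let $\FF$ be admissible and put $x=x(\FF)$. Multiplication by $w_a$ gives injections
\[
\pi_*\FF\to\WW\otimes\LL_{1/t_a},\qquad \WW\to\pi_*\FF(2)\otimes\LL_{1/t_a},
\]
both of which are invertible except at $\pi(p_a)$. Since $x$ is admissible, Lemma~\ref{bundle}(b) applies to $\pi_*\FF$ and to the dual of $\pi_*\FF(2)$. After moving $\FF$ by $G$, we may therefore assume that $\pi_*\FF=\VV$, and that $\pi_*\FF(2)$ has fibres dual to $\Theta_{c'/z}$ for some $c'$.

By Lemma~\ref{bundle}(c), the two injections are given by the formulas for $B_a$ and $C_a$, with some non-zero constants $\beta_{aj},\gamma_{aj}$. They degenerate at $z=\kappa t_a^{-N}$ and at $c'/z=\kappa t_a^N$ respectively. These points coincide in $E$, so we may take $c'=\kappa^2$.

Now $w_aw_b=w_bw_a$, so Lemma~\ref{commute} gives~\eqref{hexagon}, and hence~\eqref{BAE2}. Thus $x\in\Sigma$.

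Rescaling each $w_a$ by $s_a$ multiplies $c_{ab}$ by $s_as_b$, so we can arrange that $c_{12}=c_{23}=c_{31}=1$. The maps $B_a$ are then those used to construct $\FF_x$, up to an automorphism of $\WW$. They determine the sheaf, so $\FF$ lies in the $G$-orbit of $\FF_x$. Each orbit contains exactly one sheaf with normalized support, which proves bijectivity.

Finally, the constants $\beta_{aj}$ can be chosen locally to depend continuously on $x$. The normalized support of $\FF_x$ therefore varies continuously with $x$, and is locally constant by Lemma~\ref{finite}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Until the last step, we fix real numbers $t_1>t_2>t_3>0$ with product one and let $q\to0$. Condition~\eqref{H} holds for all sufficiently small $q$.

\subsection{From curves to partitions}

The only finite orbits of $\phi$ in $\PP^2$ are the vertices. The only lines invariant under a non-trivial power of $\phi$ are the coordinate lines. Let $\mathbb T=\{w_1w_2w_3\neq0\}$, and let $\ell$ be the line $w_1+w_2+w_3=0$. For $n\neq0$, the lines $\ell$ and $\phi^n\ell$ meet at the point
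\[
\nu_n=(t_2^n-t_3^n:t_3^n-t_1^n:t_1^n-t_2^n)\in\mathbb T,
\]
and $\phi^n\nu_{-n}=\nu_n$.

The points $\nu_n$ are distinct. Otherwise, a non-zero real linear combination of $1,t^n,t^{n'}$ would have three positive roots, contrary to Descartes' rule of signs. It follows that an orbit of $\phi$ meets $\ell$ in at most two points, and that two such points form a pair $\nu_{-n},\nu_n$.

For a spectral curve $\Gamma$ and $z\in\C^*$, let $D_\Gamma(z)$ be its fibre over $z$, viewed as a $0$-cycle of degree $N$ in $\PP^2$.

\begin{lemma}\label{limit}
Take a sequence of normalized spectral curves with $q\to0$. After passing to a subsequence, there are a partition $N=\sum_{i=1}^gm_in_i$ as in~\eqref{macmahon} and a rational function $\zeta$ on $\ell$ with
\[
\operatorname{div}\zeta=\sum_{i=1}^g m_i\big([\nu_{n_i}]-[\nu_{-n_i}]\big)
\]
such that the following holds. Uniformly for $|q|^{2/3}\leq|z|\leq|q|^{-2/3}$, the distance from $D_\Gamma(z)$ to
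\[
D(z)=\zeta^{-1}(z)+K,\qquad\text{where}\quad K=\sum_{i=1}^gm_i\sum_{0<j<n_i}[\phi^j\nu_{-n_i}],
\]
tends to zero. The support of $K$ is disjoint from $\ell$.
\end{lemma}

\begin{proof}
For $\lambda\in\C^3$, consider the determinant of multiplication by $\langle\lambda,w\rangle=\sum\lambda_aw_a$ from $\pi_*\OO_\Gamma$ to $\pi_*\OO_\Gamma(1)$, pulled back to $\C^*$. For each $z$, this form in $\lambda$ is a non-zero multiple of $\prod_{w\in D_\Gamma(z)}\langle\lambda,w\rangle$.

In multi-index notation, the coefficient of $\lambda^k$ is a section of $\mathcal D\otimes\LL_{t^{-k}}$, where the line bundle $\mathcal D$ does not depend on $k$. The coefficient of $\lambda_1^N$ has a single zero, at $t_1^{-N}$. This determines $\mathcal D$ and shows that the form can be written as
\[
F(z;\lambda)=\sum_{|k|=N}H_k\,\theta(t^kz)\,\lambda^k
\]
with constants $H_k$. Scale so that $\max|H_k|=1$, and pass to a subsequence along which $\sum H_k\lambda^k$ converges to a form $H\neq0$. In the stated range of $z$, we have $\theta(t^kz)=(1-t^kz)\big(1+O(|q|^{1/3})\big)$. Therefore
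\begin{equation}\label{pencil}
F(z;\lambda)=H(\lambda)-zH(t\lambda)+o(1+|z|)
\end{equation}
uniformly, where $t\lambda=(t_1\lambda_1,t_2\lambda_2,t_3\lambda_3)$. In particular, $H$ and every non-zero $H(\lambda)-zH(t\lambda)$ are products of linear forms.

Suppose that $H(t\lambda)$ is proportional to $H(\lambda)$. Then the $0$-cycle of $H$ is $\phi$-invariant, so $H$ is a multiple of a monomial $\lambda^k$. By~\eqref{pencil}, the fibres over any $z\neq t^{-k}$ converge to vertices. This contradicts~\eqref{normal}, since $t_1^{-N}\neq t_2^{-N}$.

So $H(\lambda)-zH(t\lambda)$ defines a $0$-cycle $D(z)$ for every $z\in\PP^1$, and~\eqref{pencil} gives the required uniform convergence. It remains to identify $D(z)$.

Remove the greatest common factor from $H(\lambda)$ and $H(t\lambda)$, and let $K$ be its $0$-cycle. The points of $D(z)-K$ sweep out a curve in $\PP^1\times\PP^2$ with no component on which $w$ is constant. For generic $\lambda$, the line $\langle\lambda,w\rangle=0$ meets this curve only over $z=H(\lambda)/H(t\lambda)$. It does so in a single point of multiplicity one, because a generic $\lambda$ is not a critical point of this ratio. The curve is therefore the graph of a non-constant rational function $\zeta$ on a line $\ell'$. Since $D(\infty)=\phi^{-1}D(0)$, we obtain
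\begin{equation}\label{telescope}
\operatorname{div}\zeta=D(0)-\phi^{-1}D(0).
\end{equation}
Consequently, $\operatorname{div}\zeta$ has degree zero on each orbit of $\phi$. Moreover, every infinite orbit that meets $D(0)$ meets $\ell'$ in at least two points, and there is at least one such orbit.

Suppose that $\ell'$ contains a vertex. Then $\ell'$ and some $\phi^n\ell'$ with $n\neq0$ share two points, so $\ell'$ is a coordinate line. Every point of every $D(z)$ then lies on $\ell'$ or is a vertex. This is impossible, because~\eqref{normal} gives
\begin{equation}\label{twopoints}
(0:1:-1)\in D(t_1^{-N}),\qquad (1:0:-1)\in D(t_2^{-N}).
\end{equation}

Hence $\ell'$ is obtained from $\ell$ by rescaling the coordinates, and any orbit meeting it twice lies in $\mathbb T$. So $D(0)$, and with it $K$, consists of vertices and points of $\mathbb T$. The points~\eqref{twopoints} are of neither kind. They must therefore lie on $\ell'$, which gives $\ell'=\ell$.

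Next, we exclude vertices from $D(0)$. Write $H=\lambda^kH'$, where the $0$-cycle of $H'$ lies in $\mathbb T$. Let $e_a$ be the $a$th basis vector, so that $H'(e_a)\neq0$. By~\eqref{twopoints}, the form $H'(\lambda)-zt^kH'(t\lambda)$ vanishes at $\lambda=e_a$ and $z=t_a^{-N}$ for $a=1,2$. This gives $t^k=t_1^{|k|}=t_2^{|k|}$, so $k=0$.

Finally, the description of the orbits meeting $\ell$ shows that $\operatorname{div}\zeta=\sum m_i([\nu_{n_i}]-[\nu_{-n_i}])$, with distinct $n_i>0$ and non-zero integers $m_i$. The only solution of~\eqref{telescope} that contains no vertices is
\[
D(0)=\sum_i m_i\sum_{j=1}^{n_i}[\phi^j\nu_{-n_i}] .
\]
This cycle is effective of degree $N$, so $m_i>0$ and $\sum m_in_i=N$. Subtracting $\zeta^{-1}(0)$ gives the formula for $K$.
\end{proof}

Write $\mathbf n=(n_1,\ldots,n_g)$. Let $\Gamma_{\mathbf n}$ be the stable curve obtained from $\ell$ by marking the three points $w_a=0$ and identifying $r_i^+=\nu_{n_i}$ with $r_i^-=\nu_{-n_i}$. Different $\mathbf n$ give non-isomorphic pointed curves. The following lemma is proved in Appendix~\ref{appendix}.

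\begin{lemma}\label{smooth}
Along the subsequence of Lemma~\ref{limit}, the curves $\Gamma$ are eventually smooth of genus $g$, and $(\Gamma,p_1,p_2,p_3)$ converges to $\Gamma_{\mathbf n}$ in $\overline{\mathcal M}_{g,3}$. The cycle $\mathsf a_i$ lifts to a closed loop in $\C^*\times\mathbb T$, along which $z$ has winding number $m_i$ and each $w_a/w_3$ has winding number zero. A lift of $\mathsf b_i$ that starts at $(z,w)$ ends at $(q^{n_i}z,\phi^{n_i}w)$.
\end{lemma}

\subsection{The enumeration of curves}

\begin{proposition}\label{count}
For all sufficiently small $q\neq0$, every spectral curve is smooth, and there are exactly $M_g(N)$ normalized spectral curves of genus $g$.
\end{proposition}

\begin{proof}
In the situation of Lemma~\ref{smooth}, comparing $\mathsf a$-periods and residues gives
\begin{equation}\label{map}
\frac{dz}{z}=\sum_jm_j\omega_j,\qquad d\log\frac{w_a}{w_3}=\eta_a\quad(a=1,2).
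\end{equation}
Integrating along $\mathsf b_i$ and using Theorem~\ref{fay}(b), we obtain
\begin{equation}\label{periods}
U_{1i}=(t_3/t_1)^{n_i},\qquad U_{2i}=(t_3/t_2)^{n_i},\qquad\prod_jT_{ij}^{m_j}=q^{n_i}\qquad(i=1,\ldots,g).
\end{equation}

Fix small disjoint neighborhoods of the finitely many curves $\Gamma_{\mathbf n}$. For all sufficiently small $q$, every normalized spectral curve is smooth, lies in one of these neighborhoods, and satisfies~\eqref{map} and~\eqref{periods} for a partition with parts $\mathbf n$. Indeed, a sequence of exceptions would contradict Lemmas~\ref{limit} and~\ref{smooth}.

We now fix the partition and solve~\eqref{periods}. The first two sets of equations hold at $\Gamma_{\mathbf n}$, since there $U_{ai}$ is the ratio of the values of $w_a/w_3$ at $\nu_{n_i}$ and $\nu_{-n_i}$. The map
\[
(r^+,r^-)\mapsto\Big(\frac{r^+}{r^-},\frac{r^+-1}{r^--1}\Big)
\]
has non-zero Jacobian when $r^+\neq r^-$. By Theorem~\ref{fay}(a), the $3g$ functions
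\[
U_{1i},\qquad U_{2i},\qquad \widetilde T_i=T_{ii}\prod_{j\neq i}T_{ij}^{m_j/m_i}
\]
are therefore coordinates near $\Gamma_{\mathbf n}$, for any fixed choice of the fractional powers. Equations~\eqref{periods} prescribe the first $2g$ coordinates and require $\widetilde T_i^{\,m_i}=q^{n_i}$. For small $q\neq0$, there are exactly $m_1\cdots m_g$ solutions, and all of them are smooth pointed curves.

Given such a solution, define $z$ and $w$ by integrating~\eqref{map}. Their monodromy is trivial along $\mathsf a_i$, and is the $n_i$th power of the deck transformation along $\mathsf b_i$. They therefore define a map to $Y$, unique up to $G$. The divisor $w_a=0$ pulls back to $p_a$, so the map is birational onto its image.

In terms of the standard cycles $\mathsf a,\mathsf b$ of $E$, the projection to $E$ sends $\mathsf a_i$ to $m_i\mathsf a$, and $\mathsf b_i$ to $n_i\mathsf b$ plus a multiple of $\mathsf a$. Its degree is thus $\sum m_in_i=N$. So the image is a spectral curve. It is smooth for small $q$, so the map is an embedding.

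The resulting normalized curve determines the point of $\overline{\mathcal M}_{g,3}$, and hence $\mathbf n$. It also determines the $m_i$, through the $\mathsf a$-periods of $dz/z$. So each normalized curve is counted exactly once. Summing $m_1\cdots m_g$ over partitions gives~\eqref{macmahon}.
\end{proof}

\subsection{Admissibility}

We must check that none of these curves gives only inadmissible configurations.

\begin{lemma}\label{nonempty}
For all sufficiently small $q\neq0$, every spectral curve carries an admissible line bundle.
\end{lemma}

\begin{proof}
The bundle $\pi^*\LL_\xi$ has multipliers $1$ along $\mathsf a_i$ and $\xi^{n_i}$ along $\mathsf b_i$. Choose real numbers $\sigma_i$ such that the progressions $\sigma_i+\frac1{m_i}\Z$ are pairwise disjoint. Let $M$ be the line bundle of Theorem~\ref{fay}(c) for $c_i=|q|^{-n_i\sigma_i}$. Then $\pi_*M$ has rank $N$ and degree zero, and $\Hom(\LL_\xi,\pi_*M)\neq0$ precisely when $\xi$ is a zero of
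\[
h(\xi)=\vartheta(c_1\xi^{n_1},\ldots,c_g\xi^{n_g}).
\]

For $i\neq j$, the numbers $|T_{ij}|$ are bounded above and away from zero. By~\eqref{periods}, so are the numbers $|T_{ii}|\,|q|^{-n_i/m_i}$. Put $\xi=|q|^\rho y$, with $\rho$ real and $y$ in a fixed compact annulus. The term of $h$ indexed by $l$ has modulus
\[
|q|^{\,\sum_in_ie_i(l_i)}\,e^{O(1+|l|^2)},\qquad\text{where}\quad e_i(s)=\frac{s(s-1)}{2m_i}+s(\rho-\sigma_i).
\]
We have $e_i(s+1)-e_i(s)=s/m_i+\rho-\sigma_i$. So the minimum of $e_i$ on $\Z$ is attained at two consecutive integers if $\rho\in\sigma_i+\frac1{m_i}\Z$, and at a single integer otherwise.

Let $\rho\in\sigma_i+\frac1{m_i}\Z$. Exactly two terms have the least exponent of $|q|$. Every other exponent exceeds it by at least a fixed positive multiple of $1+|l|^2$. Dividing by one of the two terms, we find that $h$ becomes
\[
1+by^{n_i}+o(1),
\]
where $|b|$ is bounded above and away from zero. By Rouch\'e's theorem, $h$ has $n_i$ zeros at this scale, close to the vertices of a regular $n_i$-gon in the $y$-plane. Letting $\rho$ range over $[0,1)$, we obtain $\sum m_in_i=N$ zeros $x_1,\ldots,x_N$.

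The ratio of two of these zeros is either close to an $n_i$th root of unity other than $1$, or has modulus $|q|^{\delta+o(1)}$ with $0<|\delta|<1$. The numbers $t_a/t_b$ are fixed and positive, so the configuration $x$ is admissible for small $q$.

Since $h\not\equiv0$, some degree zero twist of $\pi_*M$ has no sections, so $\pi_*M$ is semistable. It contains each of the distinct line bundles $\LL_{x_j}$, and is therefore their direct sum. Hence $M(-1)$ is admissible.
\end{proof}

\subsection{The final count}

Consider the following property of the parameters.
\begin{quote}
($*$) Every spectral curve is smooth and carries an admissible line bundle, and for each $g$ the spectral curves of genus $g$ form exactly $M_g(N)$ orbits under $G$.
\end{quote}
The threefold $Y$ is the projectivization of a sum of three degree zero line bundles, whose ratios are the points $\Delta_a\in E$. So $Y$, its three divisors $w_a=0$ and the group $G$ vary algebraically with $(E,\Delta_1,\Delta_2)$. The spectral curves have bounded degree. By Chevalley's theorem, the parameters satisfying~\eqref{H} and ($*$) form a constructible subset of the irreducible parameter space.

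By Proposition~\ref{count} and Lemma~\ref{nonempty}, this subset contains the parameters with $t_1>t_2>t_3>0$ and $0<|q|<q_0(t)$, for some $q_0(t)>0$. An analytic subset of $\{0<|q|<1\}\times\{t_1t_2t_3=1\}$ containing these parameters contains every $q$ for each such $t$, and is then the whole space. So the constructible subset is Zariski dense, and ($*$) holds for generic parameters.

Assume ($*$). By Proposition~\ref{bijection}, $\Sigma$ is the disjoint union of the open and closed subsets $\Sigma_\Gamma$. If $\Gamma$ has genus $g$, then $\Sigma_\Gamma$ is the image of a non-empty Zariski open subset of $\Pic^{g-2}\Gamma$ under a bijective morphism. It is therefore irreducible of dimension $g$.

Translation of solutions corresponds to tensoring with $\pi^*\Pic^0E$. Hence $\Sigma_\Gamma/E$ is a branch, and it is the bijective image of a Zariski open subset of
\[
\Pic^{g-2}\Gamma\,/\,\pi^*\Pic^0E .
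\]
After a choice of origin, this is an abelian variety of dimension $g-1$. There are $M_g(N)$ such curves $\Gamma$, which proves Theorem~\ref{main}. \qed

\section{Non-generic values of the parameters}

At special parameters, spectral curves may merge or become singular. Lemma~\ref{finite} and Proposition~\ref{bijection} still apply, since they use only~\eqref{H}. We first show that no unrelated curves appear.

\begin{proposition}
For any parameters satisfying~\eqref{H}, every normalized spectral curve of geometric genus $g$ is a limit of normalized spectral curves of genus $g$ at generic parameters. In particular, there are at most $M_g(N)$ such curves.
\end{proposition}

\begin{proof}
Let $\widehat\Gamma$ be the desingularization of the curve. Deform $(\widehat\Gamma,p_1,p_2,p_3)$ in its Teichm\"uller space, which has dimension $3g$. Deform the parameters as well, keeping the homomorphism $H_1(\widehat\Gamma,\Z)\to H_1(E,\Z)$ fixed.

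This homomorphism is induced by a holomorphic map $\pi$ exactly when the pullback of the class of $du$ has type $(1,0)$. That condition consists of $g$ holomorphic equations. The map $\pi$ lifts to $Y$, with $w_a=0$ pulling back to $p_a$, exactly when $\OO(p_a-p_3)\cong\pi^*\LL_{t_3/t_a}$ for $a=1,2$. This gives $2g$ further holomorphic equations. Any such lift is birational onto a spectral curve.

By Lemma~\ref{finite}, the solutions at the original parameters form a countable analytic set, so they are isolated. An isolated zero of $3g$ holomorphic functions of $3g$ variables persists under small perturbations. Hence there are nearby solutions at all nearby generic parameters, and their normalized images converge to the given curve. Different curves require different approximating curves, so the bound follows from ($*$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isolated}]
Let $x\in\Sigma$ correspond to the admissible sheaf $\FF$ on the normalized spectral curve $\Gamma$. Let $\Gamma'\to\Gamma$ be the finite birational map with $\OO_{\Gamma'}=\mathcal{E}nd(\FF)$, and regard $\FF$ as a sheaf on $\Gamma'$. Let $g'$ be the arithmetic genus of $\Gamma'$.

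For $M\in\Pic^0\Gamma'$, we have $\mathcal{H}om(\FF,\FF\otimes M)\cong M$. So the sheaves $\FF\otimes M$ are pairwise non-isomorphic. This remains true on $\Gamma$, because an $\OO_\Gamma$-linear map between torsion-free $\OO_{\Gamma'}$-modules is $\OO_{\Gamma'}$-linear. These sheaves are admissible for $M$ near the identity. By Proposition~\ref{bijection}, the dimension of $\Sigma$ at $x$ is at least $\dim\Pic^0\Gamma'=g'$.

If $x$ is isolated, this dimension is one, so $g'\leq1$. On the other hand, $\Gamma'$ maps onto $E$ and so has geometric genus at least one. Hence $\Gamma'$ is smooth of genus one, and $\pi:\Gamma'\to E$ is an unramified cover of degree $N$.

The sheaf $\FF(1)$ is then a line bundle of degree zero on $\Gamma'$, so it equals $\pi^*\LL_\xi$ for some $\xi$. Therefore
\[
\pi_*\FF(1)=\LL_\xi\otimes\pi_*\OO_{\Gamma'}=\bigoplus_{\eta\in\ker\pi^*}\LL_{\xi\eta}.
\]
Thus $x$ is a coset of the subgroup $\ker\pi^*$, which has order $N$.
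\end{proof}

\appendix

\section{On degenerations}\label{appendix}

We prove Lemma~\ref{smooth}. All limits are taken along the subsequence of Lemma~\ref{limit}, and $\widetilde\Gamma$ denotes the preimage of $\Gamma$ in $\C^*\times\PP^2$.

\subsection{The body}

The group generated by $\phi$ acts freely and properly on $\mathbb T$, so the quotient $\mathbb T/\phi$ is a complex surface. The points $\nu_{n_1},\ldots,\nu_{n_g}$ have distinct images in it. Around each image, choose a small chart with coordinates $(\sigma,\delta)$ in which the lines $\ell$ and $\phi^{n_i}\ell$ are given by $\delta=\sigma$ and $\delta=-\sigma$. We take these charts to be disjoint.

For small $\epsilon>0$, the condition $|\sigma|<\epsilon$ defines discs in $\ell$ around $\nu_{n_i}$ and $\nu_{-n_i}$. Let $\ell_\epsilon$ be the complement of these $2g$ discs. The graph of $\zeta$ over $\ell_\epsilon$ is a compact subset of $\C^*\times\PP^2$, disjoint from $\C^*\times K$.

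Around a point of this graph, choose a small polydisc in which the graph of $\zeta$ is a coordinate axis. By Lemma~\ref{limit}, the part of $\widetilde\Gamma$ in the polydisc converges to that axis. It is therefore a finite branched cover of the axis, of some degree $d$.

Consider a small disc in the axis on which $z$ is a coordinate. By the argument principle, the value of $z$ at its center is taken $d$ times on the part of $\widetilde\Gamma$ above this disc. Lemma~\ref{limit} shows that it is taken once. Hence $d=1$, and $\widetilde\Gamma$ is a smooth graph over the axis.

It follows that $\Gamma$ contains a smooth piece converging to $\ell_\epsilon$, which we cut off along the $2g$ circles $|\sigma|=\epsilon$. This is the body. It crosses each divisor $w_a=0$, so it contains $p_1,p_2,p_3$, and these points converge to the marked points of $\ell$. On the boundary circle around $\nu_{\pm n_i}$, the function $z$ has winding number $\pm m_i$. The functions $w_a/w_3$ have winding number zero there, because $\nu_{\pm n_i}\in\mathbb T$.

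\subsection{The necks}

Every point of $\Gamma$ has a lift with $|q|^{1/2}\leq|z|\leq|q|^{-1/2}$. If the point is outside the body, then Lemma~\ref{limit} shows that its $w$-coordinate is close to $K$ or to one of the removed discs. Its image in $\mathbb T/\phi$ therefore lies in one of the $g$ charts. So the rest of $\Gamma$ splits into compact pieces $S_1,\ldots,S_g$, where $S_i$ maps into the $i$th chart and has two boundary circles. No $S_i$ contains a complete curve, because $\Gamma$ is irreducible.

Let $\widehat S_i$ be the desingularization of $S_i$. By the maximum principle and the argument principle, $\sigma$ presents $\widehat S_i$ as a double cover of the disc $|\sigma|\leq\epsilon$. Let $\delta_1,\delta_2$ be the values of $\delta$ on the two sheets. Then $(\delta_1-\delta_2)^2$ is a holomorphic function of $\sigma$, equal to $4\sigma^2+o(1)$ on the boundary. It has exactly two zeros, counted with multiplicity, and both tend to the origin. The branch points of the cover are its zeros of odd order.

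If there were a double zero, then $\widehat S_i$ would be a union of two discs. The holomorphic form $dz/z$ would have zero integral over each boundary circle. This is impossible, since $m_i\neq0$.

So there are two simple zeros. Then $\widehat S_i$ is an annulus, and $(\sigma,\delta)$ embeds it in the chart as a smooth curve. This embedding factors through $S_i$, so $S_i=\widehat S_i$ is smooth.

Thus, $\Gamma$ is a sphere with $2g$ holes, joined in pairs by $g$ annuli, and so is smooth of genus $g$. For every small $\epsilon$, the body converges to $\ell_\epsilon$ and its complement consists of annuli. This gives convergence to $\Gamma_{\mathbf n}$ in $\overline{\mathcal M}_{g,3}$.

Finally, follow a lift of $\mathsf b_i$. In the body, $w$ travels from near $\nu_{-n_i}$ to near $\nu_{n_i}$. While the path crosses $S_i$, its image remains in the $i$th chart, so $w$ stays near $\nu_{n_i}=\phi^{n_i}\nu_{-n_i}$. The two endpoints of the lift therefore differ by the $n_i$th power of the deck transformation. \qed

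\end{document}
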